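# A short proof of the Popov–Zarhin theorems on root systems in number fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Popov and Zarhin determined which Weyl groups of rank $n$ embed in $K^*\rtimes\operatorname{Aut}(K)$ for a number field $K$ of degree $n$. They deduced that a root system can be realized in a number field exactly when its rank is at most 2. We give short, complete proofs of both theorems. The proofs use neither the orders of Weyl groups nor the classification of root systems beyond rank 2.

## 1. Introduction

Root systems are finite and crystallographic, and have positive rank. The Weyl group of $R$ is written $W(R)$.

For a number field $K$, let $\mathcal L(K)\subset \mathrm{GL}_{\mathbb Q}(K)$ be the group generated by $\operatorname{Aut}(K)$ and the multiplications by elements of $K^*$. A *realization* in $K$ of a type of root systems is a root system $R\subset\mathscr O_K$ of that type which spans $K$ over $\mathbb Q$ and satisfies $W(R)\subset\mathcal L(K)$.

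**Theorem 1.** *For a reduced root system $R$ of rank $n$, the following are equivalent.*

* (a) *$W(R)$ is isomorphic to a subgroup of $\mathcal L(K)$ for some number field $K$ of degree $n$.*
* (b) *$W(R)$ has a cyclic normal subgroup whose index divides $n$.*
* (c) *The type of $R$ is one of*
$$\mathsf A_1,\quad 2\mathsf A_1,\quad \mathsf A_2,\quad \mathsf B_2,\quad \mathsf G_2,\quad \mathsf A_2+2\mathsf A_1,\quad \mathsf A_2+\mathsf B_2 .$$

**Theorem 2.** *A type of root systems, not necessarily reduced, has a realization in some number field if and only if its rank is $1$ or $2$.*

### Previous work

The equivalence (a)⇔(c) and Theorem 2 are the two main theorems of Popov and Zarhin [PZ1]. The realization of $\mathsf G_2$ in $\mathbb Q(\sqrt{-3})$ appears in Serre [S, Ch. V, §16]. The proof in [PZ1] is the only earlier one I know of; the sequel [PZ2] treats a different question, about trace forms.

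That proof uses the classification of root systems, the orders of their Weyl groups, and tables of the 2-adic and 3-adic valuations of these orders up to rank 16. It reduces to $n\in\{1,2,4,6,8,16\}$, excludes $6$, $8$ and $16$, and examines ten types of rank 4. Theorem 2 is then derived from Theorem 1, with a further argument in rank 4 and type-by-type constructions in rank 2.

### What is new

There are three simplifications.

1. **Theorem 1 needs no tables.** Two-colouring the Coxeter graph shows at once that $n$ is a power of 2. Hence $W(R)$ has at most one subgroup of order 3, and this forces every component of $R$ to have rank at most 2. The argument uses only condition (b), so it also gives this purely group-theoretic characterization of the list.
2. **Theorem 2 is independent of Theorem 1.** If $n\ge2$ and $\mathcal L(K)$ contains even one reflection, then $n-1$ divides $n$.
3. **One construction realizes all rank 2 systems**, reduced or not.

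Several ingredients are kept from [PZ1]: the implication (a)⇒(b), the use of orthogonal roots through the divisibility $(*)$ below (their Proposition 3(a)), the formula for a reflection in an imaginary quadratic field, and the field $\mathbb Q(\sqrt{-1},\sqrt{-3})$ in rank 4. No result of [PZ1] is assumed. Two-colouring a Coxeter graph is a classical device from the theory of Coxeter elements, and the fixed-space computation in §3 is the usual one accompanying Hilbert's Theorem 90.

## 2. Standard facts

**Fields.** Consider the maps $x\mapsto a\,g(x)$ with $a\in K^*$ and $g\in\operatorname{Aut}(K)$. They compose by the rule $(a,g)(b,h)=(a\,g(b),gh)$. Such a map determines $a$, its value at $1$, and hence also $g$. Therefore
$$\mathcal L(K)=K^*\rtimes\operatorname{Aut}(K).$$
Finite subgroups of $K^*$ are cyclic, and $|\operatorname{Aut}(K)|=[K:K^{\operatorname{Aut}(K)}]$ divides $[K:\mathbb Q]$.

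**Root systems** (see [H, §§9–11]). The simple roots of a reduced root system form a basis of the ambient Euclidean space. Two distinct simple roots make an angle $\pi-\pi/m$ with $m\in\{2,3,4,6\}$. The Coxeter graph $\Gamma$ joins them by an edge labelled $m$ when $m>2$.

The components of $\Gamma$ correspond to the irreducible components of the root system. An isolated vertex gives $\mathsf A_1$, and an isolated edge labelled $3$, $4$ or $6$ gives $\mathsf A_2$, $\mathsf B_2$ or $\mathsf G_2$ respectively. Each of $\mathsf B_2$ and $\mathsf G_2$ contains two orthogonal roots.

Finally, *$\Gamma$ has no cycle, and two edges labelled $4$ never meet.* To recall why, rescale the simple roots to unit length. The sum of the vertices of a cycle would have squared length $\le0$. So would $u+\sqrt2\,v+w$, if $uv$ and $vw$ were distinct edges labelled 4. Both contradict linear independence.

## 3. Proof of Theorem 2

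**Necessity.** Suppose a type of rank $n\ge2$ is realized in $K$. Then $[K:\mathbb Q]=n$, and $\mathcal L(K)$ contains a reflection $s\colon x\mapsto a\,g(x)$. Its fixed space has dimension $n-1$, so it contains some $u\ne0$. For every $x\in K$,
$$s(ux)=a\,g(u)\,g(x)=u\,g(x).$$
Thus the fixed space of $s$ is $uK^g$, where $K^g$ is the fixed field of $g$. Hence $n-1=[K^g:\mathbb Q]$ divides $n$, and $n=2$.

**Sufficiency.** Let $R$ have rank at most 2, and let $V$ be its rational span. It suffices to identify $V$ with a number field $K$ so that $W(R)\subset\mathcal L(K)$. Multiplying $R$ by a suitable positive integer then moves it into $\mathscr O_K$ without changing $W(R)$.

In rank 1, take $K=\mathbb Q$; here $W(R)=\{\pm1\}$.

In rank 2, the finite group $W(R)$ preserves a positive definite rational quadratic form on $V$, obtained by averaging. After diagonalizing and rescaling, this form is $x^2+dy^2$ with $d\in\mathbb Q_{>0}$. Identify $V$ with $K=\mathbb Q(\sqrt{-d})$ by $(x,y)\mapsto z=x+y\sqrt{-d}$, so that the form becomes $|z|^2$. The reflection in a root $\alpha$ is then the ordinary Euclidean reflection
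$$z\longmapsto-(\alpha/\bar\alpha)\,\bar z,$$
which lies in $\mathcal L(K)$. These reflections generate $W(R)$. ∎

## 4. Proof of Theorem 1

Write $W=W(R)$.

### (a)⇒(b)

Regard $W$ as a subgroup of $K^*\rtimes\operatorname{Aut}(K)$. The normal subgroup $W\cap K^*$ is cyclic. The quotient embeds in $\operatorname{Aut}(K)$, so its order divides $n$.

### (b)⇒(c)

Let $H$ be a cyclic normal subgroup of $W$ whose index divides $n$.

The reflections in $k$ pairwise orthogonal roots generate a group $E\cong(\mathbb Z/2)^k$. Since $E\cap H$ is cyclic, it has order at most 2. So the image of $E$ in $W/H$ has order $2^{k-1}$ or $2^k$. This proves:
$$\text{if $R$ contains $k\ge 1$ pairwise orthogonal roots, then $2^{k-1}$ divides $n$.}\tag{$*$}$$

**Step 1: $n$ is a power of 2.** Colour the vertices of the forest $\Gamma$ in two colours so that adjacent vertices differ. The larger colour class consists of $k\ge n/2$ pairwise orthogonal roots. By $(*)$, the number $2^{k-1}$ divides $n$. Since $2^{k-1}\ge k\ge n/2$, it equals $n$ or $n/2$.

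**Step 2: at most one edge is labelled 3 or 6, and such an edge is a component of $\Gamma$.** By Step 1, $W/H$ is a 2-group. So every subgroup of order 3 in $W$ lies in the cyclic group $H$. Hence $W$ has at most one subgroup of order 3.

Suppose that $\{\alpha,\beta\}$ is an edge labelled $m\in\{3,6\}$, and let $P$ be the plane it spans. The element $(s_\alpha s_\beta)^{m/3}$ rotates $P$ through $2\pi/3$ and fixes $P^\perp$. It therefore generates the unique subgroup $C$ of order 3, and $P$ is the orthogonal complement of the fixed space of $C$. Thus $C$ determines $P$. By linear independence, the only simple roots in $P$ are $\alpha$ and $\beta$. So there is no other such edge.

Being unique, $C$ is normal in $W$, so $P$ is $W$-stable. For any other simple root $\gamma$ and any $v\in P$, we get
$$s_\gamma v-v\in P\cap\mathbb R\gamma=0 .$$
Hence $\gamma\perp P$, and the edge is a component.

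**Step 3: the list.** All remaining edges are labelled 4, so no two of them meet. Thus $R$ has type
$$\mathsf X+p\,\mathsf A_1+q\,\mathsf B_2,\qquad \mathsf X\in\{\varnothing,\mathsf A_2,\mathsf G_2\},\quad p,q\ge0 .$$

* If $\mathsf X\ne\mathsf A_2$, then $R$ contains $n$ pairwise orthogonal roots. By $(*)$, $2^{n-1}$ divides $n$, so $n\le2$. The type is $\mathsf A_1$, $2\mathsf A_1$, $\mathsf B_2$ or $\mathsf G_2$.
* If $\mathsf X=\mathsf A_2$, then $R$ contains $n-1$ pairwise orthogonal roots. By $(*)$, $2^{n-2}$ divides $n$, so $n=2$ or $4$. The type is $\mathsf A_2$, $\mathsf A_2+2\mathsf A_1$ or $\mathsf A_2+\mathsf B_2$.

### (c)⇒(a)

For $n\le2$, apply Theorem 2.

For $n=4$, take $K=\mathbb Q(\zeta)$, where $\zeta$ is a primitive 12th root of unity. This field has degree 4, and $\operatorname{Aut}(K)=(\mathbb Z/12)^\times$. By the Chinese remainder theorem,
$$\mathcal L(K)\supset\langle\zeta\rangle\rtimes\operatorname{Aut}(K)\cong\mathbb Z/12\rtimes(\mathbb Z/12)^\times\cong\bigl(\mathbb Z/3\rtimes\{\pm1\}\bigr)\times\bigl(\mathbb Z/4\rtimes\{\pm1\}\bigr).$$
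The two factors are the symmetry groups of the equilateral triangle and the square, namely $W(\mathsf A_2)$ and $W(\mathsf B_2)$. Their product is $W(\mathsf A_2+\mathsf B_2)$. It contains $W(\mathsf A_2+2\mathsf A_1)$, because $\mathsf B_2$ contains two orthogonal roots. ∎

**Remark.** The necessity arguments use nothing special about number fields. Let $K/F$ be any field extension of finite degree $n$, in any characteristic. The same proofs show that a reduced root system of rank $n$ whose Weyl group embeds in $K^*\rtimes\operatorname{Aut}(K/F)$ is on the list (c). They also show that, for $n\ge3$, no element of this group has an $F$-hyperplane as its fixed space.

## References

[H] J. E. Humphreys, *Introduction to Lie Algebras and Representation Theory*, Graduate Texts in Mathematics 9, Springer, 1972.

[PZ1] V. L. Popov and Yu. G. Zarhin, *Root systems in number fields*, Indiana Univ. Math. J. **70** (2021), no. 1, 285–300; arXiv:1808.01136. Statement numbers refer to the arXiv version.

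[PZ2] V. L. Popov and Yu. G. Zarhin, *Root lattices in number fields*, Bull. Math. Sci. **11** (2021), no. 3, 2050021; arXiv:2002.04641.

[S] J.-P. Serre, *Complex Semisimple Lie Algebras*, Springer, 2001.
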